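\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{A.\arabic{lemmaa}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Tow}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\suc}{\rightsquigarrow}

\begin{document}
\title{Quantum groups of triangle presentation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hopf algebras that Vaes and Valvekens attach to triangle presentations, together with all the linking algebras between them. It follows that the representation categories of these quantum groups do not depend only on the order of the presentation, which answers their question in the negative. The main step is a proof that finite projective planes and $\tilde A_2$-buildings have no quantum symmetry.
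\end{abstract}

\section{Introduction and main results}

A family of quantum groups can be sorted up to isomorphism or, more coarsely, up to monoidal equivalence of representation categories. For quantum groups defined by bilinear forms, the second problem has a simple answer: a single number is a complete invariant. This was proved by Bichon \cite{Bi1} in the $SL(2)$ case and by Mrozinski \cite{Mr} in the $GL(2)$ case. The method is to write the defining relations for a rectangular matrix, with a different tensor on each side. The resulting algebras form a cogroupoid \cite{Bi2}, and by Schauenburg's theorem \cite{Sch} everything comes down to deciding which of them are non-zero. We apply this method to the trilinear forms given by triangle presentations. A similar answer was expected there, but the opposite turns out to hold.

Let $F$ be a finite set and let $T\subset F^3$. We write $x\suc y$ if $(x,y,z)\in T$ for some $z$, and then call $y$ a successor of $x$ and $x$ a predecessor of $y$. The set $T$ is a \emph{triangle presentation} of order $q\ge 2$ if:
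\begin{itemize}
\item it is invariant under cyclic permutations, and $z$ above is unique when it exists;
\item every element has $q+1$ successors and $q+1$ predecessors;
\item two distinct elements have exactly one common successor and exactly one common predecessor.
\end{itemize}
Then $F$ has $N=q^2+q+1$ elements. Put $\Gamma_T=\langle g_x,\ x\in F\mid g_xg_yg_z=1,\ (x,y,z)\in T\rangle$. By \cite[I, Theorem 3.4]{CMSZ}, the Cayley graph of $\Gamma_T$, with arrows $g\to gg_x$, is the $1$-skeleton of an $\tilde A_2$-building $\X_T$, whose chambers correspond to the defining relations.

Given a second triangle presentation $T'\subset F'^3$, let $\G(T,T')$ be the universal unital $*$-algebra generated by the entries of a unitary matrix $u=(u_{xa})_{x\in F,a\in F'}$ such that
$$\sum_{(a,b,c)\in T'}u_{xa}u_{yb}u_{zc}=\begin{cases}1&\text{if }(x,y,z)\in T,\\0&\text{otherwise.}\end{cases}$$
Then $\G(T)=\G(T,T)$ is the Hopf $*$-algebra of the compact quantum group $\GG_T$ introduced by Vaes and Valvekens \cite{VV} to obtain discrete quantum groups with property (T).

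Let $\Omega(T,T')$ be the profinite set of arrow-preserving isomorphisms $\phi:\X_T\to\X_{T'}$ with $\phi(1)=1$. The group $\Gamma_T$ acts on it by $(\phi\cdot g)(k)=\phi(g)^{-1}\phi(gk)$. We write $C^\infty$ for locally constant functions and $f_{g,l}$ for the indicator function of $\{\phi:\phi(g)=l\}$. In the algebraic crossed product we have $\lambda_gf\lambda_g^{-1}=f(\,\cdot\,g)$.

\begin{theo}\label{T1}
For all triangle presentations $T,T'$, there is a $*$-isomorphism
$$\G(T,T')\simeq C^\infty(\Omega(T,T'))\rtimes\Gamma_T,\qquad u_{xa}\mapsto f_{g_x,g_a}\lambda_{g_x}.$$
In particular $\G(T,T')\neq0$ if and only if $\X_T$ and $\X_{T'}$ are isomorphic as directed graphs. Moreover $\GG_T$ is the bicrossed product of $\Gamma_T$ and the compact group $K=\Omega(T,T)$.
\end{theo}

This bicrossed product appears in \cite{VV} under the name $\mathbb H_T$, together with a quotient map $\widehat{\GG_T}\to\widehat{\mathbb H_T}$. The theorem shows that the two quantum groups coincide. As a consequence, property (T), proved in \cite{VV} for the Bruhat--Tits buildings of commutative local fields, holds for every $T$ (Corollary \ref{CT}).

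Vaes and Valvekens asked whether the monoidal category $\Rep\GG_T$ depends only on $q$. They considered this likely, reduced it to a combinatorial problem, and gave numerical evidence in the Bruhat--Tits case \cite[Sections 1 and 7]{VV}. Our second result answers their question.

\begin{theo}\label{T2}
Let $T,T'$ be triangle presentations. The following assertions are equivalent:
\begin{enumerate}
\item The simplicial complexes $\X_T$ and $\X_{T'}$ are isomorphic.
\item There is a unitary monoidal equivalence $\Rep\GG_T\to\Rep\GG_{T'}$ that sends the fundamental representation to the fundamental representation or to its conjugate.
\end{enumerate}
If both buildings are Bruhat--Tits, or if one of them is and the orders are equal, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item The categories $\Rep\GG_T$ and $\Rep\GG_{T'}$ are unitarily monoidally equivalent.
\end{enumerate}
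\end{theo}

For example, the presentations B.1 and A.1 of \cite[II]{CMSZ} have order $2$, and their buildings are those of $\mathbb Q_2$ and $\mathbb F_2((X))$. These are not isomorphic, since the projective plane at infinity determines the field. Hence the two quantum groups are not monoidally equivalent. When neither building is Bruhat--Tits, we do not decide whether (3) implies (1).

Both theorems rest on a rigidity phenomenon of independent interest. A \emph{quantum isomorphism} between two graphs, directed or not, is a matrix $(p_{x,a})$ of projections on a non-zero Hilbert space with two properties: its rows and columns sum strongly to $1$, and $p_{x,a}p_{y,b}=0$ whenever exactly one of $(x,y)$ and $(a,b)$ is an edge. See \cite{MR} for finite graphs and \cite{RV} for locally finite ones.

\begin{theo}\label{T3}
Consider a quantum isomorphism between
\begin{enumerate}
\item the incidence graphs of two finite projective planes, or
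\item the directed $1$-skeletons of two thick locally finite $\tilde A_2$-buildings.
\end{enumerate}
Then its entries commute, and the two graphs are isomorphic.
\end{theo}

For the plane of order $2$, the absence of quantum symmetry is due to Schmidt \cite{Schm}. We are not aware of an earlier proof for arbitrary planes, or for any $\tilde A_2$-building. No Desarguesian or homogeneity assumption is made.

Section 2 collects facts on buildings and on the tensor defining $\G(T)$. In Section 3 we set up the cogroupoid and prove Theorem \ref{T1}, using a commutation lemma whose proof occupies the appendix. Theorem \ref{T2} is proved in Section 4. Section 5 concerns Galois objects, and Section 6 contains the proof of Theorem \ref{T3}.

The base field is $\C$. We refer to \cite{NT} for compact quantum groups and to \cite{AB} for buildings. For matrices $v,w$ over a $*$-algebra, $v\otimes w$ denotes the matrix $(v_{xa}w_{yb})$ and $\bar v$ denotes $(v_{xa}^*)$.

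\section{The Hopf algebra $\G(T)$}

From now on, a building is a thick locally finite Euclidean building of type $\tilde A_2$. An edge is directed $x\to y$ when the type increases by $1$ modulo $3$, so the chambers are the directed $3$-cycles. A simplicial isomorphism of buildings either preserves all arrows or reverses all arrows. A \emph{segment} of length $m$ is a path $x_0\to\dots\to x_m$ with $x_{i+1}\not\to x_{i-1}$ for $0<i<m$. We use the following standard facts \cite[Chapter 11]{AB}.
\begin{enumerate}[(B1)]
\item A building is CAT(0), hence contractible. Any two simplices lie in an apartment, which is a convex plane tiled by equilateral triangles. Graph distances can be computed in apartments.
\item The link of a vertex $x$ is a projective plane of order $q\geq2$. Its \emph{points} are the out-neighbours of $x$ and its \emph{lines} are the in-neighbours. The point $y$ lies on the line $z$ when $y\to z$.
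\item A segment is a local geodesic, so it is determined by its endpoints. A straight edge path in an apartment, run in the right direction, is a segment.
\item Two distinct vertices $a,a'$ have at most one common out-neighbour $b$. Indeed, the lines $a,a'$ of the link of $b$ meet in a point $c$, and the midpoint of the geodesic $[a,a']$ is the midpoint of the edge $b\to c$.
\end{enumerate}
In the link of $1\in\X_T$, the point $g_y$ lies on the line $g_x^{-1}$ if and only if $x\suc y$.

It will be useful to allow phases. A \emph{weight} on $T$ is a cyclically invariant function $\omega:T\to\mathbb T$, and the associated \emph{triangle tensor} is
$$t=t_{T,\omega}=\sum_{(x,y,z)\in T}\omega(x,y,z)\,e_x\otimes e_y\otimes e_z\in(\C^F)^{\otimes3}.$$
We identify $T$ with $t_{T,1}$. For any $s\in(\C^F)^{\otimes3}$, define operators by
$$Y_se_x=\sum_{y,z}s_{xyz}\,e_y\otimes e_z,\qquad H_s=(Y_s^*\otimes1)(1\otimes Y_s),$$
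so that
\begin{equation}\label{H}
H_s(e_y\otimes e_z)=\sum_{x,i,j}\overline{s_{xyi}}\,s_{zij}\,e_x\otimes e_j .
\end{equation}
Let $r=\sum_xe_x\otimes e_x$, and let $D$ be the orthogonal projection onto the span of the vectors $e_x\otimes e_x$. The following identities are the $SL(3)$ web relations up to a multiple of $q-1$; for trivial weights compare \cite{VV,Jo}.

\begin{lemma}\label{Lweb}
For a triangle tensor $t$ of order $q$ we have
$$Y_t^*Y_t=(q+1)I,\qquad H_t^*H_t=H_tH_t^*=I+rr^*+(q-1)D.$$
\end{lemma}

\begin{proof}
The first identity is clear. In \eqref{H}, the index $i$ is a common successor of $y$ and $z$. If $y\ne z$ there is a single term, and in it $x\neq j$. The pair $(x,j)$ determines its common predecessor $i$, hence $(y,z)$. So $H_t$ permutes the vectors $e_y\otimes e_z$ with $y\neq z$, up to phases.

If $y=z$ the phases cancel, and $H_t(e_y\otimes e_y)=\sum_{x\suc y}e_x\otimes e_x$. Thus $H_t$ acts on the range of $D$ by the incidence matrix $M$ of a projective plane, and $M^tM=MM^t=qI+rr^*$ there.
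\end{proof}

Let $\G(t)$ be the universal $*$-algebra generated by a unitary matrix $u$ with $u^{\otimes3}t=t$. Lemmas \ref{Lrel} and \ref{Lmaps} below show that it is a Hopf $*$-algebra in which $\bar u$ is unitary and is contained in $u\otimes u$. It therefore defines a compact quantum group $\GG_t$ of Kac type, and every irreducible representation occurs in a tensor power of $u$. By Woronowicz's duality theorem \cite{Wo}, the intertwiners between these tensor powers are generated by $t$ under linear combinations, compositions, tensor products and adjoints.

The reversed set $T^{op}=\{(z,y,x):(x,y,z)\in T\}$ is again a triangle presentation, and $\X_{T^{op}}$ is $\X_T$ with its arrows reversed. Taking adjoints in the defining relations gives an isomorphism $\G(T^{op})\simeq\G(T)$ with $u\mapsto\bar u$.

\section{The cogroupoid $\G$}

For triangle tensors $t,t'$, supported on $T$ and $T'$, let $\G(t,t')$ be the universal unital $*$-algebra generated by a unitary $F\times F'$ matrix $u$ with $u^{\otimes3}t'=t$. Primes will refer to $t'$. Unitarity forces $\|t\|=\|t'\|$, so this algebra is zero unless $q=q'$.

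\begin{lemma}\label{Lrel}
The following hold in $\G(t,t')$.
\begin{enumerate}
\item The matrix $\bar u$ is unitary, and
\begin{equation}\label{Y}
(u\otimes u)Y_{t'}=Y_t\bar u,\qquad Y_t^*(u\otimes u)=\bar u\,Y_{t'}^*.
\end{equation}
\item If exactly one of the equalities $x=y$, $a=b$ holds, then $u_{xa}u_{yb}^*=u_{xa}^*u_{yb}=0$. Each $u_{xa}$ is a partial isometry.
\item If exactly one of the relations $y\suc z$, $b\suc c$ holds, then $u_{yb}u_{zc}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $q=q'$. Multiply the $(x,y,z)$ entry of $u^{\otimes3}t'=t$ on the left by $u_{xa}^*$ and sum over $x$. This gives
\begin{equation}\label{Y1}
\sum_{b,c}t'_{abc}u_{yb}u_{zc}=\sum_xt_{xyz}u_{xa}^*,
\end{equation}
which is the first identity in \eqref{Y}. Next multiply the $(a,b,c)$ entry of $(u^{\otimes3})^*t=t'$ on the left by $u_{zc}$ and sum over $c$. By cyclic invariance we get $(u\otimes u)^*Y_t=Y_{t'}\bar u^*$, whose adjoint is the second identity. Since $u\otimes u$ is unitary and $Y_t^*Y_t$, $Y_{t'}^*Y_{t'}$ are the scalar $q+1$, these identities give $\bar u^*\bar u=I$ and $\bar u\bar u^*=I$.

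By \eqref{Y} we have $H_t(u\otimes\bar u)=(\bar u\otimes u)H_{t'}$. Also $(u\otimes\bar u)r'=r=(\bar u\otimes u)r'$. As $q\ne1$, Lemma \ref{Lweb} yields
$$D(u\otimes\bar u)=(u\otimes\bar u)D',\qquad D(\bar u\otimes u)=(\bar u\otimes u)D'.$$
These are the vanishing relations in (2). Then $u_{xa}=u_{xa}\sum_bu_{xb}^*u_{xb}=u_{xa}u_{xa}^*u_{xa}$.

Suppose that $(a,b,c)\in T'$ and $y\not\suc z$. The right side of \eqref{Y1} is zero, and left multiplication by $u_{yb}u_{yb}^*$ leaves only $t'_{abc}u_{yb}u_{zc}=0$. The other case of (3) follows in the same way from the second identity in \eqref{Y}.
\end{proof}

\begin{lemma}\label{Lmaps}
The algebras $\G(t,t')$ form a cogroupoid. The structure maps are the $*$-homomorphisms
$$\Delta:\G(t,t')\to\G(t,t'')\otimes\G(t'',t'),\quad u_{xa}\mapsto\sum_iu_{xi}\otimes u_{ia},\qquad \varepsilon:\G(t,t)\to\C,\quad u_{xy}\mapsto\delta_{xy},$$
and the anti-homomorphisms $S:\G(t,t')\to\G(t',t)$ given by $u_{xa}\mapsto u_{ax}^*$ and $u_{xa}^*\mapsto u_{ax}$.
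\end{lemma}

\begin{proof}
The maps $\Delta$ and $\varepsilon$ visibly respect the relations. The map $S$ turns the unitarity of $u$ into that of $\bar u$. It turns $u^{\otimes3}t'=t$ into $(u^{\otimes3})^*t'=t$, which holds in $\G(t',t)$, and likewise for the adjoint relation. On generators, the antipode axioms say that $u$ and $\bar u$ are unitary, and the remaining axioms are immediate.
\end{proof}

These unital maps show that ``$\G(t,t')\neq0$'' is an equivalence relation. When it holds, $\G(t,t')$ is a bi-Galois object and gives a monoidal equivalence \cite{Bi2,Sch}. Here is the unitary form of this statement.

\begin{prop}\label{Pequiv}
If $\G(t,t')\ne0$, there is a unitary monoidal equivalence $\Rep\GG_t\to\Rep\GG_{t'}$ with $u\mapsto u$ and $t\mapsto t'$.
\end{prop}

\begin{proof}
Consider the pairs $(f,f')$ of scalar matrices such that $fu^{\otimes k}=u^{\otimes l}f'$ in $\G(t,t')$. They are stable under linear combinations, compositions, tensor products and adjoints, and $(t,t')$ is one of them. Each member of a pair determines the other, because the algebra is non-zero and $u$ is unitary. By the description of intertwiners in Section 2, $f\mapsto f'$ defines the required equivalence.
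\end{proof}

We now have to decide which of these algebras vanish. The relations of Lemma \ref{Lrel} lead to the following notions.

\begin{defi}
A \emph{quantum collineation} between finite projective planes, with values in a unital ring, consists of a matrix $(p_{x,a})$ indexed by points and a matrix $(p_{\ell,m})$ indexed by lines. Every row and every column must consist of pairwise orthogonal idempotents with sum $1$. Moreover $p_{x,a}p_{\ell,m}=p_{\ell,m}p_{x,a}=0$ whenever exactly one of $x\in\ell$, $a\in m$ holds.

A \emph{quantum covering} of buildings $\X\to\X'$ is a family of idempotent operators $p_{x,a}$ on a vector space $\V$, indexed by the vertices $x\in\X$ and $a\in\X'$, such that:
\begin{enumerate}[(Q1)]
\item for each $x$, the $p_{x,a}$ are the projections of a direct sum decomposition of $\V$;
\item if $x\to y$, then $p_{x,a}$ and $p_{y,b}$ commute, and their product is zero unless $a\to b$;
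\item for all $x$ and $a$, the operators $p_{x,a}p_{y,b}$ on $p_{x,a}\V$ form a quantum collineation between the links of $x$ and $a$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{Lkey}
The entries of a quantum collineation commute. The entries of a quantum covering commute.
\end{lemma}

The proof is given in the appendix.

\begin{cor}\label{Cchar}
Let $(p_{x,a})$ be a quantum covering and let $e=p_{x_0,a_0}$. For every character $\chi$ of the commutative algebra generated by the $ep_{y,b}$, there is an arrow-preserving isomorphism $\phi:\X\to\X'$ such that $\chi(ep_{y,b})=\delta_{\phi(y),b}$. In particular $\phi(x_0)=a_0$.
\end{cor}

\begin{proof}
Applying (Q2) along a path from $x_0$ to $y$ shows that only finitely many $ep_{y,b}$ are non-zero for a given $y$. By (Q1), the formula therefore defines a map $\phi$. By (Q2) and (Q3), it preserves arrows and induces isomorphisms of links. So it is a covering map, and $\X'$ is simply connected.
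\end{proof}

The next proof turns $u$ into a matrix of idempotents indexed by the vertices of two Cayley graphs. The idea of relating the two comes from Rollier and Vaes \cite{RV}.

\begin{proof}[Proof of Theorem \ref{T1}]
Write $\G=\G(T,T')$, $\Gamma=\Gamma_T$, $\Gamma'=\Gamma_{T'}$ and $\Omega=\Omega(T,T')$. If $q\ne q'$ both algebras are zero, so we assume $q=q'$.

\emph{Step 1: a quantum covering.} By Lemma \ref{Lrel}(2), the elements $V_x=\sum_au_{xa}\otimes g_a$ of $\G\otimes\C\Gamma'$ are unitary. For $(x,y,z)\in T$, Lemma \ref{Lrel}(3) and \eqref{Y1} give
$$V_yV_z=\sum_{(a,b,c)\in T'}u_{yb}u_{zc}\otimes g_a^{-1}=V_x^*.$$
So $g_x\mapsto V_x$ extends to a unitary representation $g\mapsto V_g=\sum_lv_{g,l}\otimes l$ of $\Gamma$. Note that $v_{g,l}^*=v_{g^{-1},l^{-1}}$.

Let $\G$ act on itself by left multiplication, and let $\Gamma'$ act on $\C\Gamma'$ by $l\cdot\delta_h=\delta_{hl^{-1}}$. Let $E_h$ be the coordinate projection onto $\C\delta_h$. On $\V=\G\otimes\C\Gamma'$, put
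$$p_{g,h}=V_g(1\otimes E_h)V_g^{-1}.$$
Then (Q1) is clear. Since $p_{gk,h}=V_gp_{k,h}V_g^{-1}$, it suffices to check (Q2) and (Q3) at the vertex $1$ of $\X_T$. We have $p_{1,h}=1\otimes E_h$ and
$$p_{g_y,h}=\sum_bu_{yb}u_{yb}^*\otimes E_{hg_b^{-1}},\qquad p_{g_x^{-1},h}=\sum_au_{xa}^*u_{xa}\otimes E_{hg_a}.$$
This gives (Q2). The matrices in (Q3) are $(u_{yb}u_{yb}^*)$ for points and $(u_{xa}^*u_{xa})$ for lines. They form a quantum collineation by Lemma \ref{Lrel}.

\emph{Step 2: a commutative subalgebra.} By Lemma \ref{Lkey}, $p_{g,h}$ commutes with every $1\otimes E_k$. Its matrix entry from $\delta_{hm^{-1}}$ to $\delta_{hl^{-1}}$ is $v_{g,l}v_{g,m}^*$. Hence $v_{g,l}v_{g,m}^*=0$ for $l\ne m$. Replacing $g$ by $g^{-1}$, we also get $v_{g,l}^*v_{g,m}=0$. Putting $d_{g,l}=v_{g,l}v_{g,l}^*$, we have
$$p_{g,h}=\sum_ld_{g,l}\otimes E_{hl^{-1}},\qquad p_{1,1}p_{g,l}=d_{g,l}\otimes E_1 .$$
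Thus the $d_{g,l}$ are commuting projections. The algebra they generate is the algebra of locally constant functions on its character space. By Corollary \ref{Cchar}, that space embeds continuously in $\Omega$. We obtain a $*$-homomorphism $C^\infty(\Omega)\to\G$ with $f_{g,l}\mapsto d_{g,l}$.

\emph{Step 3: covariance.} Applying the trivial character of $\Gamma'$ to $V_g$ gives a unitary representation $\Lambda_g=\sum_lv_{g,l}$ of $\Gamma$ in $\G$. By Step 2 and the unitarity of $V_g$,
$$v_{g,l}=d_{g,l}\Lambda_g=v_{g,l}\,d_{g^{-1},l^{-1}}.$$
The second equality shows that $v_{g,l}d_{k,m}v_{g,l'}^*=0$ for $l\neq l'$. Now compress the identity $p_{g,l}p_{gk,lm}=V_g\,p_{1,l}p_{k,lm}V_g^{-1}$ by $p_{1,1}$. We get $d_{g,l}d_{gk,lm}=v_{g,l}d_{k,m}v_{g,l}^*$, and therefore
$$\Lambda_gd_{k,m}\Lambda_g^*=\sum_ld_{g,l}d_{gk,lm}.$$
This is the covariance relation. So there is a $*$-homomorphism $\theta:C^\infty(\Omega)\rtimes\Gamma\to\G$ with $\theta(f_{g,l}\lambda_g)=v_{g,l}$. It is onto, since $u_{xa}=v_{g_x,g_a}$.

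\emph{Step 4: the inverse.} In the crossed product we have
$$(f_{g,l}\lambda_g)(f_{k,m}\lambda_k)=f_{g,l}f_{gk,lm}\lambda_{gk},\qquad(f_{g,l}\lambda_g)^*=f_{g^{-1},l^{-1}}\lambda_{g^{-1}}.$$
Every $\phi\in\Omega$ is injective and maps the link of $1$ isomorphically onto the link of $1$. It follows from these formulas that the elements $f_{g_x,g_a}\lambda_{g_x}$ satisfy the defining relations of $\G$. They also show that $g\mapsto\sum_lf_{g,l}\lambda_g\otimes l$ is a representation. Hence the resulting homomorphism $\G\to C^\infty(\Omega)\rtimes\Gamma$ sends $v_{g,l}$ to $f_{g,l}\lambda_g$, and it is inverse to $\theta$.

The crossed product is non-zero exactly when $\Omega\ne\emptyset$. Since $\Gamma'$ is transitive on vertices, this means that the directed buildings are isomorphic.

Finally let $T'=T$. The identity $(\Delta\otimes\mathrm{id})(V_g)=\sum_mv_{g,m}\otimes V_m$ holds for the generators, hence for all $g$. It gives
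\begin{equation}\label{coprod}
\Delta(f)(\phi,\psi)=f(\psi\circ\phi),\qquad\Delta(\lambda_g)=\sum_mf_{g,m}\lambda_g\otimes\lambda_m ,
\end{equation}
which is the comultiplication of the bicrossed product.
\end{proof}

\begin{cor}\label{Ccomp}
For arbitrary weights $\omega,\omega'$, we have $\G(t_{T,\omega},t_{T',\omega'})\ne0$ if and only if $\X_T$ and $\X_{T'}$ are isomorphic as directed graphs.
\end{cor}

\begin{proof}
By Theorem \ref{T1}, it is enough to show that $\G(t_{T,\omega},T)\neq0$. The weight defines a $\mathbb T$-valued $2$-cochain on the contractible $2$-complex $\X_T$. It is therefore the coboundary of a function $\eta$ on the arrows. Define unitaries on $\ell^2(\Gamma_T)$ by $\rho_x\delta_{hg_x}=\eta(h,hg_x)\delta_h$. Then $\rho_x\rho_y\rho_z=\omega(x,y,z)$ for $(x,y,z)\in T$. So $u_{xy}\mapsto\delta_{xy}\rho_x$ is a representation of $\G(t_{T,\omega},T)$.
\end{proof}

Let $G=\Gamma_TK$ be the group of arrow-preserving automorphisms of $\X_T$. By \cite{VV}, the representation category of the bicrossed product is the category $\mathcal C_f(K<G)$ of \cite{AV}. So $\Rep\GG_T\simeq\mathcal C_f(K<G)$.

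\begin{cor}\label{CT}
For every triangle presentation $T$, the category $\Rep\GG_T$ and the discrete quantum group $\widehat{\GG_T}$ have property (T).
\end{cor}

\begin{proof}
The group $\Gamma_T$ has property (T) \cite{CMS,Zu}. It is a cocompact lattice in $G$, so $G$ has property (T). By \cite{AV}, this is equivalent to property (T) for $\mathcal C_f(K<G)$. For a compact quantum group of Kac type, property (T) of the representation category is equivalent to property (T) of the dual \cite{Ar,PV}.
\end{proof}

\section{Monoidal equivalences}

To prove Theorem \ref{T2} we follow the pattern of \cite[Sections 4 and 5]{Mr}. We first locate the image of the fundamental representation under an equivalence, and then the image of the defining tensor.

The identity of $K$ is fixed by $\Gamma_T$. Evaluation at this point is a surjective morphism of Hopf $*$-algebras $\G(T)\to\C\Gamma_T$, with $u_{xy}\mapsto\delta_{xy}g_x$. Every unitary representation $U$ of $\GG_T$ thus carries an orthogonal $\Gamma_T$-grading, compatible with tensor products and intertwiners. The vector $e_x$ has degree $g_x$ in $u$ and degree $g_x^{-1}$ in $\bar u$.

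\begin{lemma}\label{Lsupp}
The dimension of the component of degree $g$ of $U$ depends only on the $K$-orbit of $g$. If $U$ is concentrated in degree $1$, its tensor powers contain only finitely many irreducible classes.
\end{lemma}

\begin{proof}
Write $U=\sum_gU_g\lambda_g$, where each $U_g$ is a locally constant matrix-valued function on $K$. The grading projections are $P_g=U_g(\mathrm{id})$. By \eqref{coprod},
$$U_g(\phi)U_m(\psi)=\delta_{\phi(g),m}\,U_g(\psi\circ\phi).$$
Hence $P_g=U_g(\phi)P_{\phi(g)}U_{\phi(g)}(\phi^{-1})$. So the rank of $P_g$ is at most that of $P_{\phi(g)}$, and equality follows by symmetry.

We also have $U_g=P_gU_g$. If $U$ is concentrated in degree $1$, then $U=U_1$ comes from a representation of a finite quotient of $K$.
\end{proof}

\begin{lemma}\label{Lrecog}
Let $\Phi:\Rep\GG_T\to\Rep\GG_{T'}$ be a unitary monoidal equivalence. Suppose that $\Phi(u)$ has the same graded dimension as the fundamental representation of $\GG_{T'}$ or as its conjugate. Then $\X_T$ and $\X_{T'}$ are isomorphic simplicial complexes.
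\end{lemma}

\begin{proof}
Replacing $T'$ by $T'^{op}$ if necessary, we may assume that $\Phi(u)$ has an orthonormal basis $(e_a)_{a\in F'}$ with $e_a$ of degree $g_a$. Both quantum groups are of Kac type, so $\Phi$ preserves dimensions and $q=q'$.

Let $\Psi$ be the composition of $\Phi$ with the forgetful functor. Put $t=t_{T,1}$ and $s=\Psi(t)\in(\C^{F'})^{\otimes3}$. The vector $s$ has degree $1$, so it is supported on $T'$. We claim that it is a triangle tensor.

The vector $r$, viewed in $u\otimes\bar u$ and in $\bar u\otimes u$, solves the conjugate equations and has squared norm $N$. The two images under $\Psi$ are therefore given by matrices $M$ and $\bar M^{-1}$, of size $N$, with
$$\operatorname{Tr}(M^*M)=\operatorname{Tr}((M^*M)^{-1})=N.$$
So $M$ is unitary. In a suitable orthonormal basis of $\Psi(\bar u)$, both images are then equal to $r'$. The cyclic rotation of $t$, and the operator $Y_t$, are obtained by contracting $t$ with $r$ and $r^*$. It follows that $s$ is cyclically invariant, $\Psi(Y_t)=Y_s$ and $\Psi(H_t)=H_s$. By Lemma \ref{Lweb},
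$$Y_s^*Y_s=(q+1)I,\qquad H_s^*H_s\ge I.$$

Fix $i\in F'$. For each of the $q+1$ predecessors $y$ of $i$, put $w_y=|s_{yix}|^2$, where $(y,i,x)\in T'$. The first relation gives $\sum_yw_y=q+1$. By \eqref{H}, the second gives
$$w_yw_z=\|H_s(e_y\otimes e_z)\|^2\ge1\qquad(y\ne z).$$
Thus the $w_y$ have arithmetic mean $1$ and geometric mean at least $1$. So they all equal $1$, which proves the claim.

By \cite[Theorem 3.9]{BRV}, the unitary fibre functor $\Psi$ has a linking algebra. This is a non-zero unital $*$-algebra, and it contains the entries of a unitary matrix $v$ with $v^{\otimes3}\Psi(t)=t$. Hence $\G(t,s)\ne0$, and Corollary \ref{Ccomp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (1). After replacing $T'$ by $T'^{op}$ if necessary, the isomorphism preserves arrows. Then (2) follows from Theorem \ref{T1} and Proposition \ref{Pequiv}. Conversely, (2) implies (1) by Lemma \ref{Lrecog}. It is clear that (2) implies (3).

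Let $\Phi$ be an equivalence as in (3). Under either of the extra hypotheses we may assume, after exchanging $T$ and $T'$, that $\X_{T'}$ is Bruhat--Tits and $q\le q'$. By the Cartan decomposition, the orbits of $K'$ are then the spheres $S_{m,n}$ of vertices at vector distance $(m,n)$ from $1$. For $m,n\ge1$, their sizes are \cite{CM}
$$|S_{m,0}|=|S_{0,m}|=N'q'^{2(m-1)},\qquad|S_{m,n}|=N'(q'^2+q')q'^{2(m+n-2)}.$$
So every orbit other than $\{1\}$ has at least $N'$ elements. Equality holds only for $\{g_a\}_{a\in F'}$ and $\{g_a^{-1}\}_{a\in F'}$.

The tensor powers of $u$ contain infinitely many irreducible classes, because $\Gamma_T$ is infinite. By Lemma \ref{Lsupp}, the support of $\Phi(u)$ contains an orbit other than $\{1\}$. But $\dim\Phi(u)=N\le N'$. So the support is one of the two smallest such orbits, with multiplicity one, and Lemma \ref{Lrecog} gives (1).
\end{proof}

\section{Hopf--Galois objects over $\G(T)$}

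By Corollary \ref{Ccomp}, every weight $\omega$ on $T$ gives a Galois object $\G(T,t_{T,\omega})$. By Proposition \ref{Pequiv}, it also gives a unitary fibre functor $\Psi_\omega$ on $\Rep\GG_T$, with $\Psi_\omega(u)=\C^F$ and $\Psi_\omega(t_{T,1})=t_{T,\omega}$. This is a form of the usual twisting by $2$-cocycles on $\Gamma_T$.

\begin{prop}
If $q\ge3$, the functors $\Psi_\omega$ fall into uncountably many unitary isomorphism classes.
\end{prop}

\begin{proof}
An isomorphism $\Psi_{\omega'}\to\Psi_\omega$ gives a scalar unitary matrix $w$ with $w^{\otimes3}t_{T,\omega'}=t_{T,\omega}$. By Lemma \ref{Lrel}(2), $w$ is monomial. The weights form a torus of dimension at least $|T|/3=(q+1)N/3>N$. Each isomorphism class is contained in finitely many cosets of a subtorus of dimension at most $N$.
\end{proof}

Vaes and Valvekens also asked whether every fibre functor on a category $\mathcal C_f(K<G)$ comes from a discrete subgroup of $G$ complementing $K$. For our pairs with $q\ge3$, the answer is no. Such a subgroup acts simply transitively on the vertices, so it comes from one of the finitely many triangle presentations of order $q$ \cite[I]{CMSZ}. Hence there are finitely many such subgroups up to conjugation by $K$, and conjugate subgroups give isomorphic functors.

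\section{Quantum isomorphisms of planes and buildings}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) For a vertex $x$ of the first graph, let $z_x$ be the sum of the $p_{x,a}$ over all points $a$ of the second plane. For adjacent $x,y$ we have $z_xz_y=(1-z_x)(1-z_y)=0$, so $z_x+z_y=1$. The graph is connected, so $z_x$ equals a fixed projection $z$ for all points $x$, and equals $1-z$ for all lines. As $z_x$ commutes with row $x$, the projection $z$ is central.

On the range of $z$ we have a quantum collineation. On its complement we have one onto the dual of the second plane. By Lemma \ref{Lkey} the entries commute, and any character of the algebra they generate gives a graph isomorphism.

(2) Let $\V$ be the algebraic span of the ranges of the $p_{x,a}$. It is dense and invariant. Inserting the rows along a path shows that $p_{y,b}p_{x,a}=0$ unless $d(a,b)\le d(x,y)$. So (Q1) holds on $\V$.

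Let $x\to y$ and $a\ne a'$. By (B4), the sum $0=\sum_bp_{x,a}p_{y,b}p_{x,a'}$ has at most one non-zero term. Hence all its terms vanish, and $p_{y,b}$ commutes with every $p_{x,a}$. This gives (Q2), and (Q3) then follows from the definition of a quantum isomorphism.

By Lemma \ref{Lkey}, the entries commute. Choose $e=p_{x_0,a_0}\ne0$. The non-zero commutative algebra generated by the idempotents $ep_{y,b}$ has a character, so Corollary \ref{Cchar} gives an isomorphism.
\end{proof}

By \cite{MR}, two finite graphs are quantum isomorphic if and only if they receive the same number of homomorphisms from every planar graph. We obtain a purely combinatorial consequence.

\begin{cor}
A finite projective plane is determined, up to isomorphism and duality, by the numbers of homomorphisms from planar graphs to its incidence graph.
\end{cor}

\appendix
\section*{Appendix: proof of Lemma \ref{Lkey}}

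Say that two vertices $x,z$ \emph{commute} if all entries of row $x$ commute with all entries of row $z$. By the row decomposition, this holds as soon as
$$W_a=p_{z,c'}\,p_{x,a}\,p_{z,c}=0\qquad\text{for all $a$ and all $c\ne c'$.}$$
The sum of these operators over $a$ is zero. We shall see that each $W_a$ intertwines two auxiliary matrices along a projectivity that depends injectively on $a$. The following lemma then separates the terms.

\begin{lemmaa}\label{Asep}
Let $I,J,J'$ be finite sets, and let $e_{i,j}$ and $e'_{i,j'}$ be elements of a ring. Suppose that for each $i$ the $e'_{i,j'}$ are pairwise orthogonal idempotents. Let $(W_a)$ be a finite family of elements, and let $\pi_a:J\to J'$ be pairwise distinct maps, such that
$$W_ae_{i,j}=e'_{i,\pi_a(j)}W_a,\qquad\sum_ie'_{i,j'}W_a=W_a$$
for all indices. If $\sum_aW_a=0$, then every $W_a$ is zero.
\end{lemmaa}

\begin{proof}
The additive map $L_{j,j'}(W)=\sum_ie'_{i,j'}We_{i,j}$ satisfies $L_{j,j'}(W_a)=\delta_{j',\pi_a(j)}W_a$. So the composition of the maps $L_{j,\pi_a(j)}$, over all $j\in J$, fixes $W_a$ and kills the other terms.
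\end{proof}

We begin with planes. Let $c\ne c'$ be points of a projective plane, and let $m$ be a line through neither. The map $\pi_m(k)=c'\vee(k\cap m)$ is a bijection from the lines through $c$ to the lines through $c'$.

\begin{lemmaa}\label{Aplane}
The maps $\pi_m$ are pairwise distinct, and the entries of a quantum collineation commute.
\end{lemmaa}

\begin{proof}
Let $m\ne\tilde m$. At least three lines pass through $c$, so one of them, $k$, avoids both $c'$ and $m\cap\tilde m$. The points $k\cap m$ and $k\cap\tilde m$ are distinct and $c'\notin k$. Hence $\pi_m(k)\ne\pi_{\tilde m}(k)$.

Now consider a quantum collineation, and a point $x$ and a line $\ell$ of the first plane. Fix points $c\neq c'$ of the second plane and put $W_m=p_{x,c'}p_{\ell,m}p_{x,c}$, so that $\sum_mW_m=0$.

If $x\in\ell$, only the term $m=c\vee c'$ can be non-zero, so all terms vanish. Thus incident pairs commute. This step is Schmidt's argument for graphs without quadrangles \cite{Schm}.

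Let $x\notin\ell$. Then $W_m=0$ unless $m$ avoids $c$ and $c'$, so consider such an $m$. Take lines $n\ni x$ and $k\ni c$, and put $y=n\cap\ell$, $b=k\cap m$ and $k'=\pi_m(k)$. Inserting row $n$, respectively row $y$, leaves a single term each time:
$$p_{\ell,m}p_{y,b}p_{x,c}=p_{\ell,m}p_{y,b}p_{n,k}p_{x,c}=p_{\ell,m}p_{n,k}p_{x,c}.$$
In the same way, $p_{x,c'}p_{y,b}p_{\ell,m}=p_{x,c'}p_{n,k'}p_{\ell,m}$. Since incident pairs commute,
$$W_mp_{n,k}=p_{x,c'}p_{y,b}p_{\ell,m}p_{x,c}=p_{n,k'}W_m .$$
For every line $k'\ni c'$, the column sum gives $\sum_{n\ni x}p_{n,k'}p_{x,c'}=p_{x,c'}$. So Lemma \ref{Asep} applies and $W_m=0$. Hence every point commutes with every line.

Finally, let $\ell_1\ne\ell_2$ be lines through a point $y$. Then
$$p_{y,b}=\sum_{m_1,m_2}p_{\ell_1,m_1}p_{y,b}p_{\ell_2,m_2}=\sum_{m_1\ne m_2,\ m_1\cap m_2=b}p_{\ell_1,m_1}p_{\ell_2,m_2}.$$
So points commute with points. Dually, lines commute with lines.
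\end{proof}

For buildings, we replace the two pencils by sets of triangles erected over a segment. A \emph{strip} over a segment $(x_0,\dots,x_m)$, $m\geq1$, is a path $y_0\to\dots\to y_{m-1}$ with $x_{i+1}\to y_i\to x_i$ for all $i$.

\begin{lemmaa}\label{Astrip}
Given $j$ and a vertex $w$ with $x_{j+1}\to w\to x_j$, there is exactly one strip with $y_j=w$. In particular there are $q+1$ strips. Every strip is a segment.
\end{lemmaa}

\begin{proof}
Work in the link of $x_i$, with $0<i<m$. The point $x_{i+1}$ is not on the line $x_{i-1}$. The vertex $y_{i-1}$ must be a point of that line, the vertex $y_i$ must be a line through that point, and the two must be incident. So each of $y_{i-1}$, $y_i$ can be chosen freely and determines the other.

Suppose that $y_{i+1}\to y_{i-1}$. In the link of $y_i$, the points $x_i,y_{i+1}$ then both lie on the lines $y_{i-1},x_{i+1}$. So $x_i=y_{i+1}$ or $y_{i-1}=x_{i+1}$. This gives $x_{i+2}\to x_i$ or $x_{i+1}\to x_{i-1}$, a contradiction.
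\end{proof}

A \emph{tower of height $h$} over a segment is a sequence of $h+1$ segments, starting with the given one, in which each is a strip over the previous one. For a segment $x$ of length $m$, let $\Tow(x)$ be the finite set of towers of height $m$ over $x$. Such a tower has diameter at most $m$.

Let $x=(x_0,\dots,x_n)$ be a segment, and consider the towers of height $n-1$ over it. Deleting the first vertex of each row maps them to $\Tow(x_1,\dots,x_n)$. Deleting the last vertex of each row maps them to $\Tow(x_0,\dots,x_{n-1})$. Both maps are bijective, by Lemma \ref{Astrip} applied row by row. We obtain a bijection
$$\sigma_x:\Tow(x_1,\dots,x_n)\to\Tow(x_0,\dots,x_{n-1}).$$

\begin{lemmaa}\label{Ahol}
Let $n\ge2$ and $\alpha=(a_1,\dots,a_{n-1})$. Let $a\ne\tilde a$ and $c\ne c'$ be vertices such that $(a,\alpha,c)$, $(a,\alpha,c')$, $(\tilde a,\alpha,c)$ and $(\tilde a,\alpha,c')$ are segments. Put
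$$\pi_a=\sigma_{(a,\alpha,c')}^{-1}\circ\sigma_{(a,\alpha,c)}:\Tow(\alpha,c)\to\Tow(\alpha,c'),$$
and define $\pi_{\tilde a}$ in the same way. Then $\pi_a\ne\pi_{\tilde a}$.
\end{lemmaa}

\begin{proof}
For $n=2$, this is the first assertion of Lemma \ref{Aplane} in the link of $a_1$.

Let $n\ge3$ and let $\beta=(b_1,\dots,b_{n-2})$ be a strip over $\alpha$. It extends to strips $(b,\beta)$ and $(\tilde b,\beta)$ over $(a,\alpha)$ and $(\tilde a,\alpha)$. It also extends to strips $(\beta,d)$ and $(\beta,d')$ over $(\alpha,c)$ and $(\alpha,c')$.

In the link of $a_1$ we have $b=a\cap b_1$ and $\tilde b=\tilde a\cap b_1$. So $b=\tilde b$ only if $b_1$ is the line joining $a_2$ to $a\cap\tilde a$. Dually, in the link of $a_{n-1}$, we have $d=d'$ only if $b_{n-2}$ is the point $a_{n-2}\cap(c\vee c')$. This excludes at most two of the $q+1\ge3$ strips. So we can choose $\beta$ with $b\ne\tilde b$ and $d\ne d'$.

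By Lemma \ref{Astrip}, the data $(b,\tilde b,\beta,d,d')$ satisfy the hypotheses for $n-1$. On the towers whose first strip is $(\beta,d)$, the maps $\pi_a$ and $\pi_{\tilde a}$ act as $\pi_b$ and $\pi_{\tilde b}$. We conclude by induction.
\end{proof}

Now fix a quantum covering $(p_{x,a})$ from $\X$ to $\X'$. Let $(\mathrm C_n)$ be the statement that any two vertices of $\X$ at distance at most $n$ commute. If $y,z$ are neighbours of $x$, then $p_{y,b}p_{z,c}=\sum_ap_{x,a}p_{y,b}p_{z,c}$. So (Q2), (Q3) and Lemma \ref{Aplane} give $(\mathrm C_2)$. It remains to prove the following.

\begin{lemmaa}
For $n\ge3$, $(\mathrm C_{n-1})$ implies $(\mathrm C_n)$.
\end{lemmaa}

\begin{proof}
Let $f=(f_i)$ be a finite family of pairwise commuting vertices of $\X$. For a family $f'=(f'_i)$ in $\X'$, put $p_{f,f'}=\prod_ip_{f_i,f_i'}$. For fixed $f$, these are orthogonal idempotents with sum $1$. By (Q2) and (Q3), if $f$ is a segment or a tower, then $p_{f,f'}=0$ unless $f'$ is one too. By $(\mathrm C_{n-1})$, this notation is available for segments of length at most $n-1$ and for the towers over them.

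\emph{Step 1: column sums.} Let $y$ in $\X$ and $b$ in $\X'$ be segments of the same length $m\le n-1$, and let $R'\in\Tow(b)$. We claim that
\begin{equation}\label{col}
\sum_{R\in\Tow(y)}p_{R,R'}=p_{y,b}.
\end{equation}
This is trivial for $m=0$. Otherwise let $b^1$ be the first strip of $R'$. By induction on $m$, the left side equals $\sum_{y^1}p_{y,b}\,p_{y^1,b^1}$, summed over the strips $y^1$ over $y$. A strip over $b$ is determined by its first vertex, so $p_{y,b}\,p_{y^1,b^1}=p_{y,b}\,p_{y_0^1,b_0^1}$.

As $y^1$ varies, $y_0^1$ runs once through the lines through $y_1$ in the link of $y_0$. The other lines of that link contribute zero, because $b_1$ lies on $b_0^1$. The column sum in (Q3) now gives \eqref{col}.

\emph{Step 2: the endpoints of a segment of length $n$ commute.} Let $x=(x_0,\gamma,x_n)$ be such a segment, where $\gamma=(x_1,\dots,x_{n-1})$. The idempotents $p_{\gamma,\alpha}$ commute with rows $x_0$ and $x_n$, and their sum is $1$. Fix $\alpha$ and $c\ne c'$, and put
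$$P_a=p_{(x_0,\gamma),(a,\alpha)},\qquad Q_c=p_{(\gamma,x_n),(\alpha,c)},\qquad W_a=Q_{c'}P_aQ_c=p_{\gamma,\alpha}\,p_{x_n,c'}p_{x_0,a}p_{x_n,c}.$$
We must show that $W_a=0$. We have $\sum_aW_a=0$. Also $W_a=0$ unless $(a,\alpha)$, $(\alpha,c)$ and $(\alpha,c')$ are segments. Since $n\geq3$, this means that $(a,\alpha,c)$ and $(a,\alpha,c')$ are segments. We keep only those finitely many $a$.

Let $R\in\Tow(\gamma,x_n)$ and $L=\sigma_x(R)$. For $L'\in\Tow(a,\alpha)$ and $R'\in\Tow(\alpha,c)$, we have
\begin{equation}\label{glue}
p_{L,L'}\,p_{R,R'}=p_{R,R'}\,p_{L,L'}=0\qquad\text{unless }L'=\sigma_{(a,\alpha,c)}(R').
\end{equation}
Indeed, the factors of $p_{L,L'}$ commute with one another, and so do those of $p_{R,R'}$. So any factor of one can be moved next to any factor of the other. If either product is non-zero, (Q1) shows that $L'$ and $R'$ agree on their overlap, and (Q2) shows that all the required arrows between them are present. They then form a tower of height $n-1$ over $(a,\alpha,c)$. The same holds with $c'$ in place of $c$.

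Now fix $R'$, and put $L'=\sigma_{(a,\alpha,c)}(R')$ and $R''=\pi_a(R')$. Expand $P_a$ as a sum over towers paired with $L$, and expand $Q_c$ and $Q_{c'}$ as sums over towers paired with $R$. By \eqref{glue},
$$P_a\,p_{R,R'}=p_{L,L'}\,p_{R,R'}=p_{L,L'}\,Q_c,\qquad Q_{c'}\,p_{L,L'}=p_{R,R''}\,p_{L,L'}=p_{R,R''}\,P_a .$$
Using $Q_cp_{R,R'}=p_{R,R'}$ and $p_{R,R''}Q_{c'}=p_{R,R''}$, we get
$$W_a\,p_{R,R'}=Q_{c'}\,p_{L,L'}\,Q_c=p_{R,\pi_a(R')}\,W_a .$$
By \eqref{col}, $\sum_Rp_{R,R''}W_a=W_a$ for every $R''\in\Tow(\alpha,c')$. The maps $\pi_a$ are pairwise distinct by Lemma \ref{Ahol}. So Lemma \ref{Asep} gives $W_a=0$.

\emph{Step 3: arbitrary vertices at distance $n$ commute.} Let $x,z$ be at distance $n$, and choose an apartment containing them. There $z$ lies on a side $y=(y_0,\dots,y_n)$ of the hexagon of radius $n$ centred at $x$, say $z=y_j$. This side is a segment, and each of $y_0,y_n$ is joined to $x$ by a segment of length $n$. By Step 2 and $(\mathrm C_{n-1})$, the $y_i$ commute pairwise, and $x$ commutes with $y_0$ and $y_n$.

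By (B3), a segment $b=(b_0,\dots,b_n)$ of $\X'$ is determined by its endpoints. Hence $p_{y,b}=p_{y_0,b_0}p_{y_n,b_n}$, and
$$p_{z,c}=\sum_{b\ \text{segment},\ b_j=c}p_{y_0,b_0}\,p_{y_n,b_n}.$$
This operator commutes with row $x$.
\end{proof}

Thus $(\mathrm C_n)$ holds for all $n$. Together with Lemma \ref{Aplane}, this proves Lemma \ref{Lkey}.

\begin{thebibliography}{CMSZ}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[Ar]{Ar} Y. Arano, Unitary spherical representations of Drinfeld doubles, \emph{J. Reine Angew. Math.} 742 (2018).

\bibitem[AV]{AV} Y. Arano and S. Vaes, C$^*$-tensor categories and subfactors for totally disconnected groups, in \emph{Operator algebras and applications: the Abel Symposium 2015}, Springer, 2016.

\bibitem[Bi1]{Bi1} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, \emph{Comm. Algebra} 31 (2003).

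\bibitem[Bi2]{Bi2} J. Bichon, Hopf--Galois objects and cogroupoids, \emph{Rev. Un. Mat. Argentina} 55 (2014).

\bibitem[BRV]{BRV} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} 262 (2006).

\bibitem[CMSZ]{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I and II, \emph{Geom. Dedicata} 47 (1993).

\bibitem[CM]{CM} D. I. Cartwright and W. M\l otkowski, Harmonic analysis for groups acting on triangle buildings, \emph{J. Austral. Math. Soc. Ser. A} 56 (1994).

\bibitem[CMS]{CMS} D. I. Cartwright, W. M\l otkowski and T. Steger, Property (T) and $\tilde A_2$ groups, \emph{Ann. Inst. Fourier} 44 (1994).

\bibitem[Jo]{Jo} C. Jones, Triangle presentations and tilting modules for $SL_{2k+1}$, arXiv:2005.07172.

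\bibitem[MR]{MR} L. Man\v cinska and D. E. Roberson, Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs, \emph{Proceedings of FOCS 2020}.

\bibitem[Mr]{Mr} C. Mrozinski, Quantum groups of $GL(2)$ representation type, \emph{J. Noncommut. Geom.} 8 (2014).

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, SMF, 2013.

\bibitem[PV]{PV} S. Popa and S. Vaes, Representation theory for subfactors, $\lambda$-lattices and C$^*$-tensor categories, \emph{Comm. Math. Phys.} 340 (2015).

\bibitem[RV]{RV} L. Rollier and S. Vaes, Quantum automorphism groups of connected locally finite graphs and quantizations of discrete groups, \emph{Int. Math. Res. Not.} (2024).

\bibitem[Sch]{Sch} P. Schauenburg, Hopf bi-Galois extensions, \emph{Comm. Algebra} 24 (1996).

\bibitem[Schm]{Schm} S. Schmidt, On the quantum symmetry of distance-transitive graphs, \emph{Adv. Math.} 368 (2020).

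\bibitem[VV]{VV} S. Vaes and M. Valvekens, Property (T) discrete quantum groups and subfactors with triangle presentations, \emph{Adv. Math.} 345 (2019), arXiv:1804.04006.

\bibitem[Wo]{Wo} S. L. Woronowicz, Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups, \emph{Invent. Math.} 93 (1988).

\bibitem[Zu]{Zu} A. \.Zuk, Property (T) and Kazhdan constants for discrete groups, \emph{Geom. Funct. Anal.} 13 (2003).

\end{thebibliography}

\end{document}
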